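\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bs{\boldsymbol}
\newcommand\mbb{\mathbb}
\newcommand\mc{\mathcal}
\newcommand\mf{\mathfrak}
\newcommand\e{\mathrm e}
\newcommand\dd{\,\mathrm d}
\newcommand\E{\mathbf E}
\newcommand\Q{\mathbf Q}
\newcommand\Tr{\mathrm{Tr}}
\newcommand\La{\Lambda}
\newcommand\si{\sigma}
\newcommand\up{\upsilon}
\renewcommand\hat{\widehat}
\renewcommand\bar{\overline}

\begin{document}

\title[Trace Moments for Matrix White Noise by Convexity]{Trace Moments for Schr\"odinger Operators with Matrix White Noise: A Short Proof by Convexity}
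\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gaudreau Lamarre's Feynman-Kac formula for the joint moments of the traces $\Tr[\e^{-t\hat H}]$, where $\hat H$ is a one-dimensional vector-valued Schr\"odinger operator with a real, complex, or quaternion matrix white noise. The trace is a convex and lower semicontinuous function of the noise. If the noise is replaced by its conditional expectation given finitely many increments, then the traces converge by Jensen's inequality and martingale convergence, and they can be computed from the Dyson series for bounded perturbations. The form bound that defines $\hat H$ comes out of the same argument. We treat every domain and boundary condition in the original theorem, and the potential need only grow faster than a logarithm. As an application, we recover the number rigidity of the multivariate stochastic Airy operator.
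\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Setup and Main Result}

Fix an integer $r\geq1$, an interval $I\subset\mbb R$, and $\mbb F\in\{\mbb R,\mbb C,\mbb H\}$. This paper concerns the random operator
\[\hat Hf=-\tfrac12f''+(V+\xi)f,\qquad f:I\to\mbb F^r.\]
Here $V$ is a deterministic diagonal potential that grows at infinity, and $\xi=W'$ is the derivative of a Brownian motion in the Hermitian $r\times r$ matrices over $\mbb F$. Each component of $f$ has its own Robin or Dirichlet condition at each endpoint of $I$.

Gaudreau Lamarre \cite[Theorem 4.9]{GL} expressed the moments
\begin{equation}\label{eq:moments}
\E\Big[\Tr\big[\e^{-t_1\hat H}\big]\cdots\Tr\big[\e^{-t_n\hat H}\big]\Big]
\end{equation}
in terms of $n$ Brownian bridges and a walk on $\{1,\ldots,r\}$ whose jumps occur in pairs, at intersections of the bridges. Our purpose is to give a simpler proof of this formula, which is restated below as {\bf Theorem \ref{thm:main}}.

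\subsection{Motivation and Application}

For $I=(0,\infty)$, $V(i,x)=rx/2$, and suitable noise variances, $2\hat H$ is the multivariate stochastic Airy operator. Bloemendal and Vir\'ag \cite{BV} showed that it governs the largest eigenvalues of Gaussian and Wishart matrices with $r$ critical spikes. The moments \eqref{eq:moments} were used in \cite[Theorem 4.13]{GL} to prove that its spectrum is number rigid in the sense of \cite{GP}, following the scalar results of \cite{Bufetov,GGLL}. We reprove this as {\bf Theorem \ref{thm:rigidity}}. Our covariance estimate is sharper than the one in \cite{GL}. For $r=1$ and $I=\mbb R$, it reproduces the optimal order found recently by Djellouli and Gaudreau Lamarre \cite{DGL}.

\subsection{Proof Method and Past Results}

\subsubsection{Difficulty: Removing the Regularization}

For a regularized noise, \eqref{eq:moments} is in principle a Gaussian calculation. Most of the work in \cite{GL} goes into connecting that calculation with $\hat H$, in four stages:
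\begin{enumerate}
\item $\hat H$ is constructed from pathwise growth estimates on $W$.
\item A vector-valued Feynman-Kac formula is proved for continuous, unbounded noise, by checking the semigroup properties of a candidate kernel and computing its generator.
\item The diagonal and off-diagonal mollifications are removed in two successive $L^2$ limits, with a pathwise stochastic integral in between.
\item The limit is identified with $\Tr[\e^{-t\hat H}]$ using uniform form bounds, compactness, and convergence of eigenvalues along subsequences.
\end{enumerate}

\subsubsection{Convexity}

We replace these stages with one observation. The trace can be written as $\Theta_t(W)$, where $\Theta_t$ is a supremum of continuous convex functions of the path $W$. This supremum makes sense before $\hat H$ is known to exist. Let $W_M=\E[W\,|\,\mc F_M]$, where $\mc F_M$ is generated by the values of $W$ on a finite grid. Once $\Theta_t(W)$ is known to be integrable, lower semicontinuity and Jensen's inequality give
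\begin{equation}\label{eq:sandwich}
\begin{split}
\Theta_t(W)&\leq\liminf_{M\to\infty}\Theta_t(W_M)\leq\limsup_{M\to\infty}\Theta_t(W_M)\\
&\leq\lim_{M\to\infty}\E\big[\Theta_t(W)\,\big|\,\mc F_M\big]=\Theta_t(W).
\end{split}
\end{equation}
So a moment bound on $\Theta_t(W_M)$ forces convergence to the correct limit. The same bound, applied to the multiples $\pm kW$, shows that $\xi$ is infinitesimally form-bounded, which constructs $\hat H$. Finally, $W_M'$ is a bounded step function, so $\Theta_t(W_M)$ is given by an ordinary Dyson series.

Apart from textbook facts, we use only the classical theory of deterministic scalar Schr\"odinger operators, namely their quadratic forms and the Feynman-Kac formula (Theorem \ref{thm:FK}). No result of \cite{GL} is assumed. The kernel formula of stage (2) is not needed, and we do not reprove it.

\subsubsection{Past Results}

The statements of Theorems \ref{thm:main} and \ref{thm:rigidity}, and the objects in them, are from \cite{GL}. We keep two ideas of the original proof: the use of Isserlis' theorem with quaternions written as $2\times2$ matrices (see also \cite{BP}), and the weak convergence of approximate self-intersection measures. Scalar Feynman-Kac formulas with white noise appear in \cite{GS,GLS,GLscalar}, and the usual pathwise construction of the operator appears in \cite{RRV,BV,GLscalar}. Representing off-diagonal potentials by jumps goes back at least to \cite{DJS}.

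The variational formula behind $\Theta_t$ is due to Peierls \cite{Peierls}. Conditioning a Gaussian field in order to apply Jensen's inequality or martingale convergence is a familiar device in Euclidean field theory \cite{GRS} and multiplicative chaos \cite{Kahane}. Our integrability estimate combines Kac's moment formula (see \cite{FP}) with the time-averaging argument of Symanzik \cite{Symanzik}. The passage from covariances to rigidity is that of \cite{GP,GGLL}.

\subsection{Organization}

Sections \ref{sec:operator} and \ref{sec:results} contain the definitions and statements. Section \ref{sec:proof} constructs $\hat H$ and proves the trace moment formula. Section \ref{sec:rigidity} deduces rigidity.

\section{Main Results Part 1. The Operator}\label{sec:operator}

\subsection{Domains, Boundary Conditions, and Potentials}

The next two assumptions are in force throughout.

\begin{assumption}
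The interval $I$ is $\mbb R$ ({\bf Case 1}), $(0,\infty)$ ({\bf Case 2}), or $(0,\vartheta)$ ({\bf Case 3}). For each $1\leq i\leq r$ and $c\in\partial I$, we fix $\alpha_{i,c}\in[-\infty,\infty)$. Finite values encode Robin conditions, and $-\infty$ encodes the Dirichlet condition.
\end{assumption}

\begin{assumption}\label{ass:V}
Each $V(i,\cdot):I\to\mbb R$ is bounded below and locally integrable on $\bar I$. If $I$ is unbounded, then $V(i,x)/\log|x|\to\infty$ as $|x|\to\infty$.
\end{assumption}

This is weaker than the power-law growth required in \cite{GL}. With $v=\min_iV(i,\cdot)$, it implies that $\int_I\e^{-tv(x)}\dd x<\infty$ for every $t>0$.

Let $\mu$ be the product of the counting and Lebesgue measures on $\mc A=\{1,\ldots,r\}\times I$. We identify $L^2(I,\mbb F^r)$ with $L^2(\mc A,\mbb F)$, and regard it as a \emph{real} Hilbert space with norm $\|\cdot\|_\mu$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ refer to $L^2(I,\mbb R)$. We put $\beta=\dim_{\mbb R}\mbb F$.

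\subsection{Quadratic Forms}

\begin{definition}
Let $D(\mc E)$ consist of the functions $f$ with components in $H^1(I,\mbb F)$ such that $\int V|f|^2\dd\mu<\infty$, and $f(i,c)=0$ whenever $\alpha_{i,c}=-\infty$. On this space, set
\[\mc E(f)=\frac12\|f'\|_\mu^2+\int_{\mc A}V|f|^2\dd\mu-\frac12\sum_{(i,c):\,\alpha_{i,c}>-\infty}\alpha_{i,c}|f(i,c)|^2.\]
Let $\mc D$ be the set of $f\in D(\mc E)$ that are smooth and compactly supported on $\bar I$.
\end{definition}

The form $\mc E$ is a direct sum of classical scalar forms. It is closed and bounded below, and $\mc D$ is a core for it (see, e.g., \cite[Proposition 3.2]{GLscalar}). We call its operator $H$.

\begin{definition}
Let $\mc W$ be the space of continuous functions $w$ from $\bar I$ to the Hermitian $r\times r$ matrices over $\mbb F$ such that $w(0)=0$, with the topology of locally uniform convergence. For $w\in\mc W$ and $f\in\mc D$, let
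\[w'(f)=-2\,\Re\int_If'(x)^\dagger w(x)f(x)\dd x+f(\vartheta)^\dagger w(\vartheta)f(\vartheta),\]
where the last term is present in Case 3 only.

Fix $\si,\up>0$, and let $W\in\mc W$ be the following random element. Each $W_{i,i}$ is a real Brownian motion with variance $\si^2$. For $i<j$, each of the $\beta$ real coordinates of $W_{i,j}$ is a Brownian motion with variance $\up^2/\beta$. These motions are independent, and two-sided in Case 1. The matrix white noise is the form $\xi=W'$.
\end{definition}

\begin{proposition}\label{prop:operator}
Almost surely, for every $k\in\mbb N$ there is a finite $\nu_k$ such that
\begin{equation}\label{eq:formbound}
|\xi(f)|\leq k^{-1}\mc E(f)+\nu_k\|f\|_\mu^2,\qquad f\in\mc D.
\end{equation}
Moreover, $\mc E+\xi$ extends by continuity to a closed, semibounded form on $D(\mc E)$ with core $\mc D$, whose operator $\hat H$ has compact resolvent.
\end{proposition}

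This is the operator of \cite[Proposition 2.14]{GL}, because the two forms agree on the core $\mc D$. The form is invariant under right multiplication by unit elements of $\mbb F$, so the eigenspaces of $\hat H$ are right vector spaces over $\mbb F$. As in \cite{GL}, the eigenvalues $\lambda_1\leq\lambda_2\leq\cdots$ are counted with their multiplicity over $\mbb F$. Accordingly, we write $\Tr=\beta^{-1}\Tr_{\mbb R}$, where $\Tr_{\mbb R}$ is the trace on the real Hilbert space. Then $\Tr[\e^{-t\hat H}]=\sum_k\e^{-t\lambda_k}$.

\section{Main Results Part 2. Trace Moments and Rigidity}\label{sec:results}

\subsection{Combinatorial Preliminaries}

Given $\bs t=(t_1,\ldots,t_n)\in(0,\infty)^n$, let $|\bs t|=t_1+\cdots+t_n$. We cut $[0,|\bs t|)$ into consecutive half-open \emph{segments} $\mc S_1,\ldots,\mc S_n$ of lengths $t_1,\ldots,t_n$.

\begin{definition}
A \emph{walk} is a right-continuous step function $u:[0,|\bs t|)\to\{1,\ldots,r\}$. Its \emph{jump times} are its discontinuities in the interiors of the segments. If the $\ell$th jump goes from $i$ to $j$, we write $J_\ell=(i,j)$ and $J_\ell^*=(j,i)$. The walk is \emph{closed} if its first and last values agree on each segment.
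\end{definition}

\begin{definition}\label{def:C}
Let $u$ be a walk with $2m$ jumps, and let $p$ belong to the set $\mc P_{2m}$ of perfect matchings of $\{1,\ldots,2m\}$. The constant $\mf C(p,u)$ is defined as follows.
\begin{enumerate}
\item For $\mbb F=\mbb R$, it is the indicator that $J_k\in\{J_\ell,J_\ell^*\}$ for all $\{k,\ell\}\in p$.
\item For $\mbb F=\mbb C$, it is the indicator that $J_k=J_\ell^*$ for all $\{k,\ell\}\in p$.
\item For $\mbb F=\mbb H$, it is $\sum_h\prod_{\{k,\ell\}\in p}\chi_{k,\ell}(h)$. The sum is over $h\in\{0,1\}^{\{0,\ldots,2m\}}$ with $h_0=h_{2m}=0$. The weight $\chi_{k,\ell}(h)$ depends on the unordered pair of steps $h_{k-1}h_k$ and $h_{\ell-1}h_\ell$ through the table
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
&00,\,00&11,\,11&00,\,11&01,\,10\\\hline
J_k=J_\ell&0&0&1/2&-1/2\\
J_k=J_\ell^*&1/2&1/2&0&1/2
\end{array}
\end{equation}
and it is zero in all cases not listed.
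\end{enumerate}
For $m=0$, the only matching is the empty one, and $\mf C=1$.
\end{definition}

This is \cite[Definition 4.2]{GL}; the entry $-1/2$ accounts for what are called flips there. In a nonzero term of (3), the earlier step of each pair determines the later one. Hence there are at most $2^m$ such terms, and $|\mf C(p,u)|\leq1$ in all three cases.

\subsection{Stochastic Process Preliminaries}

Let $Z$ be standard Brownian motion on $\bar I$, reflected at $\partial I$, with transition density $\Pi_Z$. For $\bs x\in I^n$, let $Z^{\bs x,\bs x}_{\bs t}$ be the path whose restrictions to the segments are independent bridges of $Z$, the $k$th going from $x_k$ to $x_k$. Put $\Pi_Z(\bs t;\bs x,\bs x)=\prod_k\Pi_Z(t_k;x_k,x_k)$. We also use the letter $Z$ for a generic path.

Brownian motion has a jointly continuous occupation density \cite[Chapter VI]{RY}. This property passes to the reflected motions by folding. It passes to bridges because each half of a bridge, read from its endpoint, has a law that is absolutely continuous with respect to that of the free motion. Thus, for $x\in\bar I$, there are atomless measures $L^x(\mathrm ds)$ whose distribution functions are continuous in $(s,x)$, and which satisfy
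\begin{equation}\label{eq:occupation}
\int g\big(s,Z(s)\big)\dd s=\int_I\int g(s,x)\,L^x(\mathrm ds)\dd x,\qquad g\geq0.
\end{equation}
We write $L^x_A$ for the mass of a set of times $A$, and $L^x=L^x(Z)$ for the total mass. For a walk $u$, let $L^{(i,x)}(u,Z)=L^x_{\{u=i\}}$ and
\[\mf B(u,Z)=\frac12\sum_{i=1}^r\sum_{c\in\partial I}\alpha_{i,c}\,L^{(i,c)}(u,Z),\]
with $-\infty\cdot0=0$ and $\e^{-\infty}=0$. (The boundary local time of \cite{GL} is $\frac12L^c$.)

\begin{definition}
The \emph{self-intersection measure} of $Z$ is the measure
\[\La(\mathrm ds,\mathrm ds')=\int_IL^x(\mathrm ds)\,L^x(\mathrm ds')\dd x\]
on $[0,|\bs t|)^2$, whose mass is $\|L\|_2^2$. A tuple $\bs s=(s_1,\ldots,s_{2m})$ is \emph{regular} if its coordinates are distinct, lie in the interiors of the segments, and satisfy $Z(s_\ell)\notin\partial I$.
\end{definition}

\begin{remark}\label{rem:regular}
Almost every tuple is regular under $\La^{\otimes m}$. Indeed, \eqref{eq:occupation} shows that the marginals of $\La$ have the density $s\mapsto L^{Z(s)}$, and that $\{s:Z(s)\in\partial I\}$ is Lebesgue-null. Also, $\La$ does not charge the diagonal, since the $L^x(\mathrm ds)$ have no atoms.
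\end{remark}

If $\bs s$ has $2m$ distinct coordinates, let $p_{\bs s}\in\mc P_{2m}$ be the matching that pairs the rank of $s_{2j-1}$ with the rank of $s_{2j}$ for each $j\leq m$.

\begin{definition}\label{def:Uhat}
Given $Z$ and $\bs i\in\{1,\ldots,r\}^n$, let $\hat N/2$ be Poisson with mean $(r-1)^2\|L\|_2^2/2$. Given $\hat N=2m$, sample $\bs s$ from $(\La/\|L\|_2^2)^{\otimes m}$, and set $\hat p=p_{\bs s}$. The walk $\hat U^{\bs i}_{\bs t}$ starts the segment $\mc S_k$ in the state $i_k$. At each time $s_\ell$, it jumps to one of the other $r-1$ states, chosen uniformly and independently.
\end{definition}

In \cite[Definition 4.8]{GL}, the $m$ independent pairs of times are first assigned to coordinates according to a uniform random matching. That relabeling does not affect the ordered times or $\hat p$, so the two definitions agree.

\subsection{Trace Moment Formula and Rigidity}

\begin{theorem}\label{thm:main}
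Define
\[\mf H(u,Z)=\frac{(r-1)^2}2\|L(Z)\|_2^2+\frac{\si^2}2\|L(u,Z)\|_\mu^2-\int_0^{|\bs t|}V\big(u(s),Z(s)\big)\dd s+\mf B(u,Z).\]
For all $n\in\mbb N$ and $\bs t\in(0,\infty)^n$,
\begin{multline}\label{eq:main}
\E\left[\prod_{k=1}^n\Tr\big[\e^{-t_k\hat H}\big]\right]\\
=\int_{\mc A^n}\Pi_Z(\bs t;\bs x,\bs x)\,\E\Big[\up^{\hat N}\mf C(\hat p,\hat U^{\bs i}_{\bs t})\,\e^{\mf H(\hat U^{\bs i}_{\bs t},Z^{\bs x,\bs x}_{\bs t})}\mathbf 1_{\{\hat U^{\bs i}_{\bs t}\text{ is closed}\}}\Big]\dd\mu^n(\bs i,\bs x),
\end{multline}
and the right-hand side converges absolutely.
\end{theorem}

\begin{theorem}\label{thm:rigidity}
Suppose that $I$ is bounded, or that $v(x)\geq\kappa|x|-\nu$ for some $\kappa,\nu>0$. Then the spectrum of $\hat H$ is number rigid. That is, for every Borel set $\mc K\subset\mbb R$ that is bounded above, the number of eigenvalues in $\mc K$ is almost surely equal to a measurable function of the configuration of eigenvalues outside $\mc K$.
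\end{theorem}

\section{Proof of Proposition \ref{prop:operator} and Theorem \ref{thm:main}: Trace Moments}\label{sec:proof}

In Section \ref{sec:outline}, we reduce both results to four propositions. These are proved in Sections \ref{sec:integrability}--\ref{sec:convexity}.

\subsection{Proof Outline}\label{sec:outline}

\subsubsection{Step 1. The Formula as a Series}

Let $\Q^{x,y}_t$ be $\Pi_Z(t;x,y)$ times the law of the bridge from $x$ to $y$ in time $t$. Define the loop measures
\[\Q_t=\int_I\Q_t^{x,x}\dd x\qquad\text{and}\qquad\Q_{\bs t}=\Q_{t_1}\otimes\cdots\otimes\Q_{t_n}.\]
Under $\Q_{\bs t}$, the path $Z$ is the concatenation of the loops $Z_1,\ldots,Z_n$. Integrals against these measures are written with square brackets.

For $\bs s=(s_1,\ldots,s_N)$, let $\mc U(\bs s)$ be the set of closed walks that have $N$ jumps, at the times $s_1,\ldots,s_N$. It has at most $r^n(r-1)^N$ elements. Put
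\[F(u,Z)=\exp\left(-\int_0^{|\bs t|}V\big(u(s),Z(s)\big)\dd s+\mf B(u,Z)\right).\]
For a finite measure $\eta$ on $[0,|\bs t|)^2$, let $|\eta|$ be its mass, let $\eta(u)=\eta\{(s,s'):u(s)=u(s')\}$, and define
\begin{equation}\label{eq:Phi}
\Phi(Z,\eta)=\sum_{m=0}^\infty\frac{\up^{2m}}{2^mm!}\int\sum_{u\in\mc U(\bs s)}\mf C(p_{\bs s},u)\,F(u,Z)\,\e^{\si^2\eta(u)/2}\;\eta^{\otimes m}(\mathrm d\bs s).
\end{equation}
Then
\begin{equation}\label{eq:rhs}
\text{right-hand side of \eqref{eq:main}}=\Q_{\bs t}\big[\Phi(Z,\La)\big].
\end{equation}
To see this, condition on $Z$ and write out Definition \ref{def:Uhat}. The exponential in the Poisson weight cancels the first term of $\mf H$. The factor $(r-1)^{2m}\|L\|_2^{2m}$ in that weight cancels the normalizations of the jumps and of $\La^{\otimes m}$. Lastly, $\La(u)=\|L(u,Z)\|_\mu^2$.

To control \eqref{eq:Phi}, fix $a\geq0$ with $\alpha_{i,c}\leq2a$ for all $i,c$. For $b\geq0$, let
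\[G_b(Z)=\exp\left(-\int v\big(Z(s)\big)\dd s+a\sum_{c\in\partial I}L^c(Z)+b\|L(Z)\|_2^2\right),\]
and put $\theta=\big(\si^2+(r-1)^2\up^2\big)/2$. We have $F(u,Z)\leq G_0(Z)$, $|\mf C|\leq1$, and $\|L(Z)\|_2^2\leq n\sum_k\|L(Z_k)\|_2^2$. Bounding \eqref{eq:Phi} term by term in absolute value therefore gives
\begin{equation}\label{eq:domination}
|\Phi(Z,\eta)|\leq r^nG_0(Z)\,\e^{\theta|\eta|}\leq r^n\prod_{k=1}^nG_{n\theta}(Z_k)\qquad\text{whenever }|\eta|\leq\|L(Z)\|_2^2.
\end{equation}
The first estimate below shows that this bound is integrable, so \eqref{eq:rhs} converges absolutely. The second is needed only for rigidity.

\begin{proposition}\label{prop:integrability}
For every $b\geq0$ and $t_0>0$, there is a finite $C$ such that for all $t\in(0,t_0]$ and all measurable $g:I\to[0,\infty)$,
\[\Q_t[G_b]\leq Ct^{-1/2}\int_I\e^{-tv(x)}\dd x\qquad\text{and}\qquad\Q_t\big[G_b\,\langle L,g\rangle\big]\leq Ct^{1/2}\int_Ig(x)\dd x.\]
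\end{proposition}

\subsubsection{Step 2. Conditioning the Noise}

For $M\in\mbb N$, consider the finite grid $2^{-M}\mbb Z\cap[-M,M]\cap\bar I$, and call the half-open intervals between its consecutive points \emph{cells}. Let $\mc F_M$ be generated by the values of $W$ on the grid. Let $W_M\in\mc W$ agree with $W$ on the grid, be affine on each cell, and be constant beyond the extreme grid points. The $\mc F_M$ increase and generate $\si(W)$, and
\begin{equation}\label{eq:martingale}
W_M(x)=\E\big[W(x)\,\big|\,\mc F_M\big],\qquad W_M\to W\text{ in }\mc W.
\end{equation}
An integration by parts shows that $W_M'(f)=\int_If^\dagger\xi^Mf$, where the derivative $\xi^M$ of $W_M$ is a bounded step function. We set
\[T_M(t)=\Tr\big[\e^{-t(H+\xi^M)}\big].\]

Let $\varrho_M(x,y)=2^M$ if $x$ and $y$ lie in the same cell, and $\varrho_M(x,y)=0$ otherwise. Then $\xi^M_{i,i}$ has covariance $\si^2\varrho_M$, and each real coordinate of $\xi^M_{i,j}$, $i<j$, has covariance $\up^2\varrho_M/\beta$. Also, $\varrho_M$ is the kernel of an orthogonal projection $P_M$ on $L^2(I,\mbb R)$, and $P_M$ tends strongly to the identity. Define
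\[\La_M(\mathrm ds,\mathrm ds')=\varrho_M\big(Z(s),Z(s')\big)\dd s\dd s'.\]
By \eqref{eq:occupation},
\begin{equation}\label{eq:rectangles}
\La_M(A\times B)=\langle P_ML_A,L_B\rangle,\qquad\text{and in particular}\quad|\La_M|\leq\|L\|_2^2.
\end{equation}

\begin{proposition}\label{prop:step}
For all $M$ and $\bs t$, one has $\E\big[\prod_{k=1}^nT_M(t_k)\big]=\Q_{\bs t}\big[\Phi(Z,\La_M)\big]$.
\end{proposition}

\begin{proposition}\label{prop:limit}
For $\Q_{\bs t}$-almost every $Z$, one has $\Phi(Z,\La_M)\to\Phi(Z,\La)$ as $M\to\infty$.
\end{proposition}

\begin{proposition}\label{prop:convexity}
Suppose that $\sup_M\E[T_M(t)]<\infty$ for all $t,\si,\up>0$. Then Proposition \ref{prop:operator} holds, and $T_M(t)\to\Tr[\e^{-t\hat H}]$ almost surely for every $t>0$.
\end{proposition}

\subsubsection{Step 3. Conclusion}

By Proposition \ref{prop:step}, \eqref{eq:domination}, and Proposition \ref{prop:integrability}, every joint moment of the positive variables $T_M(t)$ is bounded uniformly in $M$, whatever the values of $\si$ and $\up$. Thus Proposition \ref{prop:convexity} applies, and Proposition \ref{prop:operator} follows. The products $\prod_kT_M(t_k)$ converge almost surely and are bounded in $L^2$. Hence
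\[\E\left[\prod_{k=1}^n\Tr\big[\e^{-t_k\hat H}\big]\right]=\lim_{M\to\infty}\Q_{\bs t}\big[\Phi(Z,\La_M)\big]=\Q_{\bs t}\big[\Phi(Z,\La)\big],\]
where the last equality uses Proposition \ref{prop:limit} and the domination \eqref{eq:domination}. In view of \eqref{eq:rhs}, this is Theorem \ref{thm:main}.\qed

\subsection{Proof of Proposition \ref{prop:integrability}}\label{sec:integrability}

The method of images gives $\Pi_Z(t;x,y)\leq C_0t^{-1/2}$ for $t\leq t_0$. Let $\varphi$ be a probability density on $I$. By the Markov property, with $s_0=0$ and $s_{k+1}=t$,
\[\frac1{k!}\Q^{x,y}_t\big[\langle L,\varphi\rangle^k\big]\leq\int_{0<s_1<\cdots<s_k<t}\prod_{\ell=0}^k\frac{C_0}{\sqrt{s_{\ell+1}-s_\ell}}\dd\bs s=\frac{(C_0\sqrt\pi)^{k+1}\,t^{(k-1)/2}}{\Gamma\big((k+1)/2\big)}.\]
Multiply by $b^k$, sum over $k\geq0$, and let $\varphi$ concentrate at a point $z\in\bar I$. For every $b\geq0$, Fatou's lemma yields
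\begin{equation}\label{eq:Kac}
\Q_t^{x,y}\big[\e^{bL^z}\big]\leq Ct^{-1/2},\qquad\text{uniformly in $x,y,z$ and $t\leq t_0$}.
\end{equation}
Next, \eqref{eq:occupation} gives $\|L\|_2^2=2\La\{s<s'\}=2\int_0^tL^{Z(s)}_{[s,t)}\dd s$. We apply Jensen's inequality to this time integral, then the Markov property at time $s$, and then \eqref{eq:Kac}:
\[\Q_t^{x,x}\big[\e^{b\|L\|_2^2}\big]\leq\frac1t\int_0^t\!\int_I\Pi_Z(s;x,y)\,\Q^{y,x}_{t-s}\big[\e^{2bt_0L^y}\big]\dd y\dd s\leq\frac Ct\int_0^t\frac{\mathrm ds}{\sqrt{t-s}}=\frac{2C}{\sqrt t}.\]
Since $b$ is arbitrary in these two bounds, H\"older's inequality shows that the functional $R=\exp\big(a\sum_cL^c+b\|L\|_2^2\big)$ satisfies $\Q_t^{x,x}[R]\leq Ct^{-1/2}$.

The measure $\Q_t$ is invariant under time shifts modulo $t$, because its finite-dimensional densities are cyclic products of transition densities. The functional $R$ is invariant as well. Therefore,
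\begin{equation}\label{eq:rotation}
\Q_t\left[R\int_0^tg\big(Z(s)\big)\dd s\right]=t\int_Ig(x)\,\Q_t^{x,x}[R]\dd x\leq Ct^{1/2}\int_Ig(x)\dd x.
\end{equation}
Jensen's inequality gives $G_b\leq R\cdot\frac1t\int_0^t\e^{-tv(Z(s))}\dd s$, so the first claim is \eqref{eq:rotation} with $g=\e^{-tv}/t$. The second claim follows from \eqref{eq:rotation} and the bound $G_b\leq CR$, which holds because $v$ is bounded below.\qed

\subsection{Proof of Proposition \ref{prop:step}}

We use the following deterministic scalar result. See \cite{CZ} for the Dirichlet condition, \cite{Papanicolaou} for the Robin condition, and \cite[Theorem 5.4]{GLscalar} for a statement that covers all cases.

\begin{theorem}[Classical Feynman-Kac formula]\label{thm:FK}
Let $r=1$ and $\mbb F=\mbb R$, and let $V$ satisfy Assumption \ref{ass:V}. Then $\e^{-tH}$ has the integral kernel
\[\Q_t^{x,y}\left[\exp\left(-\int_0^tV\big(1,Z(s)\big)\dd s+\frac12\sum_{c\in\partial I}\alpha_{1,c}L^c\right)\right].\]
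\end{theorem}

\subsubsection{Step 1. Dyson Series}

Fix a realization $\zeta$ of $\xi^M$. Write $H+\zeta=H_0+O$, where $O$ is multiplication by the off-diagonal part of $\zeta$. By Theorem \ref{thm:FK}, $\e^{-tH_0}$ acts on the $i$th component through the real kernel
\[K_i(t;x,y)=\Q_t^{x,y}\Big[F(i,Z)\,\e^{-\int_0^t\zeta_{i,i}(Z(s))\dd s}\Big],\]
where $i$ also denotes the constant walk. This kernel is symmetric by time reversal. Hence, by the Markov property and Proposition \ref{prop:integrability},
\[\Tr\big[\e^{-tH_0}\big]=\sum_i\int_{I^2}K_i(t/2;x,y)^2\dd x\dd y=\sum_i\int_IK_i(t;x,x)\dd x<\infty.\]
Since $O$ is bounded, we have the Dyson series
\[\e^{-t(H+\zeta)}=\sum_{N=0}^\infty(-1)^N\int_{0<s_1<\cdots<s_N<t}\e^{-s_1H_0}O\,\e^{-(s_2-s_1)H_0}\cdots O\,\e^{-(t-s_N)H_0}\dd\bs s.\]
H\"older's inequality for Schatten norms \cite[Theorem 2.8]{Simon}, with exponents $t/(s_{\ell+1}-s_\ell)$, bounds the trace norm of the integrand by $\|O\|^N\Tr_{\mbb R}[\e^{-tH_0}]$. We may thus take traces term by term.

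For $N\geq1$, the integrand is a product of $N+1$ Hilbert-Schmidt operators, so its trace is the cyclic integral of their kernels. Left multiplication by $q\in\mbb F$ has real trace $\beta\,\Re q$ on $\mbb F$. Therefore $\Tr$ of the integrand is the real part of
\begin{multline}\label{eq:chain}
\sum_{i_0\neq i_1\neq\cdots\neq i_N=i_0}\int_{I^{N+1}}K_{i_0}(s_1;x_0,x_1)\,\zeta_{i_0,i_1}(x_1)\,K_{i_1}(s_2-s_1;x_1,x_2)\\
\cdots\zeta_{i_{N-1},i_N}(x_N)\,K_{i_N}(t-s_N;x_N,x_0)\dd x_0\cdots\mathrm dx_N.
\end{multline}
Conjugating \eqref{eq:chain} reverses the chain, which amounts to replacing $\bs s$ by $(t-s_N,\ldots,t-s_1)$. Its integral over $\bs s$ is thus already real, and the real part can be dropped.

By the Markov property, the bridges in \eqref{eq:chain} join into a single loop with measure $\Q_t$, and the indices $i_0,\ldots,i_N$ describe a closed walk. Multiplying the resulting series for $t_1,\ldots,t_n$, in this order, we obtain
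\begin{multline}\label{eq:pathwise}
\prod_{k=1}^nT_M(t_k)=\Q_{\bs t}\Bigg[\sum_{N=0}^\infty(-1)^N\int_{0<s_1<\cdots<s_N<|\bs t|}\ \sum_{u\in\mc U(\bs s)}F(u,Z)\\
\cdot\e^{-\int_0^{|\bs t|}\zeta_{u(s),u(s)}(Z(s))\dd s}\;\zeta_{J_1}\big(Z(s_1)\big)\cdots\zeta_{J_N}\big(Z(s_N)\big)\dd\bs s\Bigg].
\end{multline}

\subsubsection{Step 2. Gaussian Average}

Let $\|\zeta\|_\infty=\sup_{i,j,x}|\zeta_{i,j}(x)|$. With absolute values inserted, \eqref{eq:pathwise} is at most $r^n\e^{r|\bs t|\|\zeta\|_\infty}\prod_k\Q_{t_k}[G_0]$. This has a finite mean, because $\|\zeta\|_\infty$ is the largest norm among finitely many Gaussian vectors. So we may average over $\zeta$ with $Z$, $\bs s$, and $u$ fixed.

The exponent in the second line of \eqref{eq:pathwise} is a centered Gaussian with variance $\si^2\La_M(u)$, and it is independent of the off-diagonal entries. It contributes the factor $\e^{\si^2\La_M(u)/2}$. The remaining product has mean zero for odd $N$. For $N=2m$, we claim that
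\begin{equation}\label{eq:Wick}
\E\big[\zeta_{J_1}(z_1)\cdots\zeta_{J_{2m}}(z_{2m})\big]=\sum_{p\in\mc P_{2m}}\mf C(p,u)\prod_{\{k,\ell\}\in p}\up^2\varrho_M(z_k,z_\ell).
\end{equation}

For $\mbb F=\mbb R,\mbb C$, this is Isserlis' theorem. Indeed, entries on different edges $\{i,j\}$ are independent, $\E[\zeta_{i,j}(x)\zeta_{j,i}(y)]=\up^2\varrho_M(x,y)$, and $\E[\zeta_{i,j}(x)\zeta_{i,j}(y)]$ has the same value for $\mbb R$ and vanishes for $\mbb C$.

For $\mbb F=\mbb H$, the law of $\zeta$ is invariant under $\zeta\mapsto q\zeta q^{-1}$ for unit quaternions $q$. The left-hand side of \eqref{eq:Wick} thus commutes with every $q$, so it is real. It therefore equals its own $(0,0)$ entry in the standard representation of $\mbb H$ by complex matrices indexed by $\{0,1\}$. In that representation,
\[\zeta_{i,j}=\begin{bmatrix}X&Y\\-\bar Y&\bar X\end{bmatrix}\qquad\text{and}\qquad\zeta_{j,i}=\begin{bmatrix}\bar X&-Y\\\bar Y&X\end{bmatrix},\]
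where $X,Y$ are i.i.d. complex Gaussian processes with $\E[X(x)X(y)]=0$ and $\E[X(x)\bar X(y)]=\frac12\up^2\varrho_M(x,y)$. The mean of a product of two entries is $\up^2\varrho_M$ times the corresponding number in \eqref{eq:table}. The $(0,0)$ entry of the matrix product is a sum over the sequences $h$ of Definition \ref{def:C}, and Isserlis' theorem applied to each summand gives \eqref{eq:Wick}.

Finally, each increasing $2m$-tuple has exactly $2^mm!$ rearrangements $\bs s$ with a given matching $p_{\bs s}=p$. So the sum over $p$ and the integral over increasing tuples combine into $(2^mm!)^{-1}$ times an integral against $\La_M^{\otimes m}$. The mean of \eqref{eq:pathwise} is therefore $\Q_{\bs t}[\Phi(Z,\La_M)]$.\qed

\subsection{Proof of Proposition \ref{prop:limit}}

Fix $Z$. Since $|\La_M|\leq\|L\|_2^2$, the series \eqref{eq:Phi} is dominated uniformly in $M$, and it suffices to treat its $m$th term.

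The local times are jointly continuous and supported in one compact set. Hence the functions $L_A$, with $A$ an interval, form a compact subset of $L^2(I,\mbb R)$, on which $P_M$ converges uniformly to the identity. By \eqref{eq:rectangles}, $\La_M(A\times B)\to\La(A\times B)$ uniformly over intervals $A,B$. This has two consequences. First, $\La_M^{\otimes m}\to\La^{\otimes m}$ weakly on $[0,|\bs t|]^{2m}$. Second, $\La_M(u)\to\La(u)$ uniformly over walks with $2m$ jumps. It is thus enough to show that the bounded function
\[\bs s\mapsto\sum_{u\in\mc U(\bs s)}\mf C(p_{\bs s},u)\,F(u,Z)\,\e^{\si^2\La(u)/2}\]
is continuous $\La^{\otimes m}$-almost everywhere.

By Remark \ref{rem:regular}, we need only consider a regular tuple. A small displacement of such a tuple changes neither the order of its coordinates nor the segments that contain them. So it changes neither the sequences of states in the sum nor the constants $\mf C$. It does not change $\mf B(u,Z)$ either, because no boundary local time accrues near a time at which $Z\notin\partial I$. Lastly, $\La(u)$ and $\int V(u(s),Z(s))\dd s$ vary continuously, since the local times are continuous and $V$ is locally integrable.\qed

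\subsection{Proof of Proposition \ref{prop:convexity}}\label{sec:convexity}

\subsubsection{Step 1. Peierls' Formula}

Let $\mc Q$ be any closed semibounded form with core $\mc D$, and let $A$ be its operator. Then, with infinite values allowed,
\begin{equation}\label{eq:Peierls}
\Tr_{\mbb R}\big[\e^{-tA}\big]=\sup_{(f_j)}\sum_j\e^{-t\mc Q(f_j)},
\end{equation}
where $(f_j)$ ranges over the finite orthonormal families in $\mc D$. Indeed, Jensen's inequality for the spectral measure of $f_j$ gives $\e^{-t\mc Q(f_j)}\leq\|\e^{-tA/2}f_j\|_\mu^2$, so the supremum is at most the trace. Conversely, by approximation and the Gram-Schmidt process, the supremum is unchanged if $\mc D$ is replaced by the form domain. If $A$ has compact resolvent, we take the $f_j$ to be eigenfunctions. If it does not, then some spectral projection $\mathbf 1_{(-\infty,\lambda]}(A)$ has infinite rank, and the supremum is infinite.

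For $w\in\mc W$, define
\begin{equation}\label{eq:Theta}
\Theta_t(w)=\sup_{(f_j)}\ \frac1\beta\sum_j\e^{-t\mc E(f_j)-tw'(f_j)}\in(0,\infty],
\end{equation}
with the supremum over the same families. Each map $w\mapsto w'(f)$ is linear and continuous, so $\Theta_t$ is lower semicontinuous. Since $\mc W$ is separable and metrizable, Lindel\"of's theorem, applied to the open sets $\{\Theta_t>q\}$ with $q$ rational, shows that countably many families suffice in \eqref{eq:Theta}. By \eqref{eq:Peierls}, $\Theta_t(W_M)=T_M(t)$.

\subsubsection{Step 2. Construction of the Operator}

By \eqref{eq:martingale} and lower semicontinuity,
\begin{equation}\label{eq:lsc}
\Theta_t(W)\leq\liminf_{M\to\infty}T_M(t).
\end{equation}
Fatou's lemma and the hypothesis give $\E[\Theta_t(W)]<\infty$. This also applies to $\pm kW$, which is a noise of the same kind with parameters $k\si$ and $k\up$. Thus, almost surely, $\Theta_1(\pm kW)<\infty$ for all $k\in\mbb N$. Taking a single unit vector $f\in\mc D$ in \eqref{eq:Theta}, we find
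\[\mp k\,\xi(f)\leq\mc E(f)+\log\big(\beta\,\Theta_1(\pm kW)\big),\]
which is \eqref{eq:formbound}. By the case $k=2$, $\xi$ extends continuously to $D(\mc E)$, and $\mc E+\xi$ is semibounded with a form norm equivalent to that of $\mc E$. So $\mc E+\xi$ is closed, has $\mc D$ as a core, and defines a self-adjoint operator $\hat H$. Now \eqref{eq:Peierls} gives
\[\Tr\big[\e^{-t\hat H}\big]=\Theta_t(W)<\infty\]
almost surely. In particular, $\hat H$ has compact resolvent, and Proposition \ref{prop:operator} holds.

\subsubsection{Step 3. Convergence of the Traces}

By \eqref{eq:martingale} and Fubini's theorem, $W_M'(f)=\E[W'(f)\,|\,\mc F_M]$ for every $f\in\mc D$. For each family $(f_j)$, the conditional Jensen inequality then gives, almost surely,
\[\frac1\beta\sum_j\e^{-t\mc E(f_j)-tW_M'(f_j)}\leq\E\left[\frac1\beta\sum_j\e^{-t\mc E(f_j)-tW'(f_j)}\,\middle|\,\mc F_M\right]\leq\E\big[\Theta_t(W)\,\big|\,\mc F_M\big].\]
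Taking the supremum over countably many families, we get $T_M(t)\leq\E[\Theta_t(W)\,|\,\mc F_M]$. The right-hand side converges almost surely to $\Theta_t(W)$ by martingale convergence. Together with \eqref{eq:lsc}, this proves \eqref{eq:sandwich}, and hence the proposition.\qed

\section{Proof of Theorem \ref{thm:rigidity}: Trace Covariances}\label{sec:rigidity}

\subsection{Proof Outline}

Write $T(t)=\Tr[\e^{-t\hat H}]$. Rigidity follows from one estimate.

\begin{proposition}\label{prop:covariance}
There is a finite $C$ such that for $0<t_2\leq t_1\leq1$,
\[\big|\mathbf{Cov}[T(t_1),T(t_2)]\big|\leq C\sqrt{t_1t_2}\int_I\e^{-t_1v(x)}\dd x.\]
\end{proposition}

Under the hypotheses of Theorem \ref{thm:rigidity}, the integral is $O(1/t_1)$, so the covariance is at most $C\sqrt{t_2/t_1}$ in absolute value. Let
\[\varphi_k(\lambda)=\frac1{k^2}\sum_{\ell=1}^{k^2}\e^{-4^{-\ell}\lambda}\qquad\text{and}\qquad X_k=\sum_j\varphi_k(\lambda_j)=\frac1{k^2}\sum_{\ell=1}^{k^2}T(4^{-\ell}).\]
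Then $\mathbf{Var}[X_k]\leq Ck^{-4}\sum_{\ell,\ell'\leq k^2}2^{-|\ell-\ell'|}\leq3Ck^{-2}$. This is summable, so $X_k-\E[X_k]\to0$ almost surely. A set $\mc K$ that is bounded above contains finitely many eigenvalues, and $\varphi_k\to1$ pointwise. Thus, almost surely,
\[\#\{j:\lambda_j\in\mc K\}=\lim_{k\to\infty}\Bigg(\E[X_k]-\sum_{j:\,\lambda_j\notin\mc K}\varphi_k(\lambda_j)\Bigg).\]
The right-hand side is a measurable function of the eigenvalues outside $\mc K$, which proves Theorem \ref{thm:rigidity}.\qed

\subsection{Proof of Proposition \ref{prop:covariance}}

\subsubsection{Step 1. Covariance Formula}

Take $\bs t=(t_1,t_2)$, and let $\La^\circ$ be the restriction of $\La$ to $\mc S_1^2\cup\mc S_2^2$. In the series for $\Phi(Z,\La^\circ)$, each pair of times lies within one segment. The set $\mc U(\bs s)$ and the weights $F$ and $\e^{\si^2\La^\circ(u)/2}$ factor over the two segments. So does $\mf C$. This is clear for $\mbb R$ and $\mbb C$. For $\mbb H$, the steps $01$ and $10$ of the first segment are paired with each other in any nonzero term, so $h$ is back at $0$ when that segment ends.

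There are $\binom m{m_1}$ ways to choose $m_1$ of the $m$ pairs to lie in $\mc S_1$. It follows that $\Phi(Z,\La^\circ)=\Phi(Z_1,\La^{(1)})\,\Phi(Z_2,\La^{(2)})$, where $\La^{(k)}$ is the self-intersection measure of $Z_k$. By Theorem \ref{thm:main} and \eqref{eq:rhs},
\[\mathbf{Cov}[T(t_1),T(t_2)]=\Q_{\bs t}\big[\Phi(Z,\La)-\Phi(Z,\La^\circ)\big].\]

\subsubsection{Step 2. Upper Bound}

Since $\La^\circ\leq\La$, the difference $\La^{\otimes m}-(\La^\circ)^{\otimes m}$ is a positive measure of mass $|\La|^m-|\La^\circ|^m$. For the same reason,
\[0\leq\e^{\si^2\La(u)/2}-\e^{\si^2\La^\circ(u)/2}\leq\e^{\si^2|\La|/2}-\e^{\si^2|\La^\circ|/2}.\]
Changing first the measure and then the exponent, we see that the $m$th integrals in \eqref{eq:Phi} for $\La$ and $\La^\circ$ differ by at most
\[r^2(r-1)^{2m}\,G_0(Z)\Big(\e^{\si^2|\La|/2}|\La|^m-\e^{\si^2|\La^\circ|/2}|\La^\circ|^m\Big).\]
We sum over $m$ and use $|\La|-|\La^\circ|=2\langle L(Z_1),L(Z_2)\rangle$ to get
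\begin{align*}
\big|\Phi(Z,\La)-\Phi(Z,\La^\circ)\big|&\leq r^2G_0(Z)\big(\e^{\theta|\La|}-\e^{\theta|\La^\circ|}\big)\\
&\leq2\theta r^2\,G_{2\theta}(Z_1)\,G_{2\theta}(Z_2)\,\big\langle L(Z_1),L(Z_2)\big\rangle.
\end{align*}
Integrate over $Z_2$ using the second estimate of Proposition \ref{prop:integrability} with $g=L(Z_1)$, whose integral is $t_1$. Then integrate over $Z_1$ using the first estimate. The result is at most $Ct_2^{1/2}\,t_1\cdot t_1^{-1/2}\int_I\e^{-t_1v(x)}\dd x$, as claimed.\qed

\begin{thebibliography}{99}

\bibitem{BV} A.~Bloemendal and B.~Vir\'ag, \emph{Limits of spiked random matrices II}, Ann. Probab. 44 (2016), 2726--2769.

\bibitem{BP} W.~Bryc and V.~Pierce, \emph{Duality of real and quaternionic random matrices}, Electron. J. Probab. 14 (2009), 452--476.

\bibitem{Bufetov} A.~I. Bufetov, \emph{Rigidity of determinantal point processes with the Airy, the Bessel and the Gamma kernel}, Bull. Math. Sci. 6 (2016), 163--172.

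\bibitem{CZ} K.~L. Chung and Z.~Zhao, \emph{From Brownian Motion to Schr\"odinger's Equation}, Springer, 1995.

\bibitem{DJS} G.~F. De Angelis, G.~Jona-Lasinio, and M.~Sirugue, \emph{Probabilistic solution of Pauli type equations}, J. Phys. A 16 (1983), 2433--2444.

\bibitem{DGL} Y.~Djellouli and P.~Y. Gaudreau Lamarre, \emph{Optimal covariance estimates for Schr\"odinger semigroups with white noise in $d=1,2$}, arXiv:2607.17393 (2026).

\bibitem{FP} P.~J. Fitzsimmons and J.~Pitman, \emph{Kac's moment formula and the Feynman-Kac formula for additive functionals of a Markov process}, Stochastic Process. Appl. 79 (1999), 117--134.

\bibitem{GLscalar} P.~Y. Gaudreau Lamarre, \emph{Semigroups for one-dimensional Schr\"odinger operators with multiplicative Gaussian noise}, Electron. J. Probab. 26 (2021), paper no.~107.

\bibitem{GL} P.~Y. Gaudreau Lamarre, \emph{Trace moments for Schr\"odinger operators with matrix white noise and the rigidity of the multivariate stochastic Airy operator}, arXiv:2405.12316 (2024).

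\bibitem{GGLL} P.~Y. Gaudreau Lamarre, P.~Ghosal, W.~Li, and Y.~Liao, \emph{Rigidity of the stochastic Airy operator}, Int. Math. Res. Not. IMRN (2023), no.~24, 20701--20724.

\bibitem{GLS} P.~Y. Gaudreau Lamarre and M.~Shkolnikov, \emph{Edge of spiked beta ensembles, stochastic Airy semigroups and reflected Brownian motions}, Ann. Inst. Henri Poincar\'e Probab. Stat. 55 (2019), 1402--1438.

\bibitem{GP} S.~Ghosh and Y.~Peres, \emph{Rigidity and tolerance in point processes: Gaussian zeros and Ginibre eigenvalues}, Duke Math. J. 166 (2017), 1789--1858.

\bibitem{GS} V.~Gorin and M.~Shkolnikov, \emph{Stochastic Airy semigroup through tridiagonal matrices}, Ann. Probab. 46 (2018), 2287--2344.

\bibitem{GRS} F.~Guerra, L.~Rosen, and B.~Simon, \emph{The $P(\phi)_2$ Euclidean quantum field theory as classical statistical mechanics}, Ann. of Math. 101 (1975), 111--259.

\bibitem{Kahane} J.-P. Kahane, \emph{Sur le chaos multiplicatif}, Ann. Sci. Math. Qu\'ebec 9 (1985), 105--150.

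\bibitem{Papanicolaou} V.~G. Papanicolaou, \emph{The probabilistic solution of the third boundary value problem for second order elliptic equations}, Probab. Theory Related Fields 87 (1990), 27--77.

\bibitem{Peierls} R.~Peierls, \emph{On a minimum property of the free energy}, Phys. Rev. 54 (1938), 918--919.

\bibitem{RRV} J.~A. Ram\'irez, B.~Rider, and B.~Vir\'ag, \emph{Beta ensembles, stochastic Airy spectrum, and a diffusion}, J. Amer. Math. Soc. 24 (2011), 919--944.

\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{Simon} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{Symanzik} K.~Symanzik, \emph{Proof and refinements of an inequality of Feynman}, J. Math. Phys. 6 (1965), 1155--1156.

\end{thebibliography}

\end{document}
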